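\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\newtheorem{question}{Question}[section]

\newcounter{claim}[section]
\newenvironment{claim}{\refstepcounter{claim}\par\medskip\noindent\textit{Claim~\theclaim:}\space}{\par}
\newenvironment{claimproof}{\par\noindent\textit{Proof:}\space}{\hfill$\blacksquare$\medskip\par}

\def\aut{\operatorname{Aut}}
\def\RM{\operatorname{RM}}
\def\B{\mathfrak B}
\def\A{\mathfrak A}
\def\LL{\mathfrak L}

\title{Solubility and Nilpotency of Skew Braces\\ of Finite Morley Rank}
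\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Every connected bisoluble skew brace of finite Morley rank is strongly left soluble. It is soluble if its left chief length is at most $3$, and this bound is optimal. Every binilpotent skew brace without the strict order property is left nilpotent.
\end{abstract}

\section{Introduction}
Braces were invented by Rump \cite{rump} as a source of set-theoretic solutions of the Yang--Baxter equation. The version in which addition need not be commutative is due to Guarnieri and Vendramin \cite{GV}.

\begin{definition}
A \emph{skew brace} is a triple $(B,+,\circ)$ such that $B_+=(B,+)$ and $B_\circ=(B,\circ)$ are groups and
$$a\circ(b+c)=a\circ b-a+a\circ c\qquad(a,b,c\in B).$$
It is \emph{of soluble type} if $B_+$ is soluble, and \emph{bisoluble} (resp.\ \emph{binilpotent}) if both groups are soluble (resp.\ nilpotent).
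\end{definition}

One would like to read off the structure of a skew brace from that of its two groups. For finite skew braces this works well for nilpotency: binilpotency implies left nilpotency \cite[Theorem 4.8]{CSV}. It works badly for solubility. There are non-trivial finite simple braces \cite{bachiller}, and these are bisoluble. Moreover, Byott's conjecture that solubility of $B_+$ forces solubility of $B_\circ$ has been disproved \cite{DFT}, although it holds for connected locally compact skew braces \cite{DL}.

Ferrara, Invitti, Trombetti and Wagner began the model theory of skew braces in \cite{FITW1}. In \cite{FITW} they proved that a connected skew brace of finite Morley rank is left nilpotent if it is binilpotent, and weakly soluble if it is bisoluble of left chief length at most~$3$. They asked whether a bisoluble one of left chief length $3$ is strongly left soluble or even soluble \cite[Question 6.1]{FITW}, and whether weak solubility persists for greater lengths \cite[Question 6.2]{FITW}; for the latter they announce an answer in Morley rank $4$. The three notions are recalled in Definition \ref{d:sol}. Solubility implies strong left solubility, which implies weak solubility.

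We answer both questions, and also extend the theorem on nilpotency. Our results are as follows.
\begin{enumerate}
\item A connected skew brace of finite Morley rank is strongly left soluble if and only if it is bisoluble (Theorem \ref{t:main}).
\item Such a bisoluble skew brace is soluble if its left chief length is at most $3$ (Theorem~\ref{t:three}). This fails for every length $n\ge4$, even for binilpotent braces (Example \ref{e:four}).
\item In the first statement it suffices to assume that $B_+$ is soluble, provided $B_\circ$ has no definable connected insoluble $p$-subgroup of finite exponent with $2<p<\RM(B)^2$ (Theorem \ref{t:type}).
\item A binilpotent skew brace without the strict order property is left nilpotent (Theorem \ref{t:nil}).
\end{enumerate}
A subgroup as in the third statement would contradict the Cherlin--Zilber conjecture, but we have not been able to exclude it. The fourth statement requires neither a rank nor connectedness, and applies to all stable skew braces. It contains both \cite[Theorem 5.7]{FITW} and the finite case quoted above. The same conclusion was obtained in \cite{FITW1} for $\omega$-categorical $\mathfrak M_c$ skew braces.

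\subsection{Layout of the paper}
Section \ref{sec:2} fixes the notation and lists the results we quote.

In Section \ref{sec:3} we attach a degree to every connected soluble group. Three facts about it drive the paper: a group acting non-trivially by scalars on a field has smaller degree than the field; a module without trivial quotients has an irreducible quotient of the same degree; and an abelian group acting freely by affine maps on a group $N$ has degree at least that of $N$.

Section \ref{sec:4} applies this to bisoluble skew braces, and Section \ref{sec:5} to skew braces of soluble type. Section \ref{sec:6}, on binilpotent skew braces, is independent of the three preceding ones. Section \ref{sec:7} discusses the hypotheses and the remaining open case.

\section{Preliminaries}\label{sec:2}
Group commutators are $[x,y]=xyx^{-1}y^{-1}$. We shall use Kaloujnine's theorem that a group of automorphisms acting trivially on the factors of a finite normal series is nilpotent, and is abelian if the series has length two.

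\subsection{Skew braces}
We follow the terminology of \cite[Section 2.1]{FITW}, where the basic facts below can be found. Let $B$ be a skew brace, and put
$$\lambda_a(b)=-a+a\circ b,\qquad a\ast b=\lambda_a(b)-b.$$
Then $\lambda:B_\circ\to\aut(B_+)$ is a homomorphism, and
\begin{equation}\label{eq:star}
a\ast(b+c)=a\ast b+b+a\ast c-b.
\end{equation}
A \emph{sub-brace} is a subgroup for both laws. We call $B$ \emph{abelian} if the two laws coincide and are commutative.

\begin{notation}
Put $\B=B_+\rtimes_\lambda B_\circ$. For $b\in B$ consider the elements
$$b_0=(b,0),\qquad b_1=(0,b),\qquad b_2=(b,b)=b_0b_1$$
of $\B$. The map $b\mapsto b_0$ embeds $B_+$ as a normal subgroup $\B_0$, while $b\mapsto b_1$ and $b\mapsto b_2$ embed $B_\circ$ as subgroups $\B_1$ and $\B_2$. For sub-braces $A$ and $L$ the subgroups $\A,\A_i$ and $\LL,\LL_i$ of $\B$ are defined in the same way. We let $\B$ act on $B_+\cong\B_0$ by conjugation.
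\end{notation}

We thus have the triple factorisation (see \cite{BE})
\begin{equation}\label{eq:triple}
\B=\B_0\B_1=\B_0\B_2=\B_2\B_1.
\end{equation}

\begin{remark}\label{r:conj}
If $b\ne0$, then $b_2$ is not conjugate to an element of $\B_1$. Indeed, in the permutation action $(a,b):x\mapsto a+\lambda_b(x)$ of $\B$ on $B$, the group $\B_1$ fixes $0$, whereas $b_2$ acts as $x\mapsto b\circ x$ and has no fixed point.
\end{remark}

A \emph{strong left ideal} is a $\B$-invariant subgroup $L$ of $B_+$. It is a sub-brace, and $b\circ L=b+L$ for all $b\in B$. It is an \emph{ideal} if it is also normal in $B_\circ$; then $B/L$ is a skew brace and $\LL\unlhd\B$.

\begin{lemma}[{\cite[Lemma 2.4]{FITW}}]\label{l:ideal}
Let $X$ be a normal subgroup of $B_+$ with $X\ast B\subseteq X$. If $X$ is $\lambda$-invariant, or is a normal subgroup of $B_\circ$, then $X$ is an ideal.
\end{lemma}

For a strong left ideal $L$ we write $[B,L]=[\B,L_+]$. This is the strong left ideal generated additively by the additive commutators of $B$ with $L$ and by $B\ast L$. In particular, for any sub-brace $A$ we have $[A,A]=[\A,A_+]$. This is the least ideal of $A$ with abelian quotient, so it contains the derived groups $A_+'$ and $A_\circ'$.

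\begin{definition}\label{d:sol}
A series of sub-braces $B=L_0\ge L_1\ge\dots\ge L_n=\{0\}$ is \emph{abelian} if $[L_i,L_i]\le L_{i+1}$ for all $i<n$. We say that $B$ is \emph{weakly soluble} if it has an abelian series, \emph{strongly left soluble} if it has one consisting of strong left ideals, and \emph{soluble} if it has one consisting of ideals. It is \emph{left nilpotent of nilpotent type} if it has such a series of strong left ideals with $[B,L_i]\le L_{i+1}$ for all $i<n$.
\end{definition}

By the preceding paragraph, a weakly soluble skew brace is bisoluble.

\subsection{Groups of finite Morley rank}
Our general references are \cite{BN,poizat}.

\smallskip
\noindent\textbf{Convention.} Until the end of Section \ref{sec:5}, groups, skew braces, fields, actions and homomorphisms are definable in a structure of finite Morley rank, unless they are explicitly constructed otherwise. Fields are infinite. We take the structure to be $\aleph_0$-saturated, so a definable set of elements of finite order has bounded exponent. This is harmless: rank is definable in groups of finite Morley rank, and the hypotheses and conclusions of our theorems are invariant under elementary extension.
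\smallskip

The connected components of $B_+$ and $B_\circ$ coincide and form an ideal $B^0$ \cite[Theorem 3.7]{FITW1}. A \emph{left chief series} of a connected skew brace is a maximal chain of connected strong left ideals. All such chains have the same length, the \emph{left chief length} \cite[Section 3]{FITW}.

We write $d(X)$ for the least definable subgroup containing a subset $X$ of a group; $d(g)$ is abelian for every element $g$. We use Zilber's Indecomposability Theorem without comment, in the following form. The subgroup generated by a family of connected subgroups is definable, connected, and generated by finitely many of them. If $H$ is a connected subgroup and $X$ any subset, then $[H,X]$ is definable and connected.

A group is \emph{minimal} if it is infinite and all its proper definable subgroups are finite. Such a group is abelian by Reineke's theorem, and is therefore divisible or of prime exponent. A \emph{$G$-module} is a connected abelian group on which $G$ acts by automorphisms; in particular, submodules are connected. A non-zero module is \emph{irreducible} if it has no non-zero proper submodule.

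\begin{theorem}[{see \cite[Chapter 3]{poizat} and \cite[Section 2.2]{FITW}}]\label{t:lin}\leavevmode
\begin{enumerate}[(i)]
\item A field $K$ is algebraically closed and has no proper infinite definable subring. In characteristic $0$ the group $K_+$ is minimal.
\item If a connected soluble group $G$ acts non-trivially on an irreducible module $W$, then $W\cong K_+$ for a field $K$, and $G$ acts by scalars through a homomorphism $G\to K^\times$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:sub}
In (ii), let $J\le G$ be connected and act non-trivially. Then the only definable $J$-invariant subgroups $X$ of $W$ are $\{0\}$ and $W$, because $\{k\in K:kX\le X\}$ is an infinite definable subring.
\end{remark}

The next two theorems are needed only in Section \ref{sec:5}.

\begin{theorem}[Loveys--Wagner \cite{LW}]\label{t:LW}
If a connected group $G$ acts non-trivially on a torsion-free irreducible module $W$, then $W$ is definably a finite-dimensional vector space over a field of characteristic $0$ on which $G$ acts linearly.
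\end{theorem}

\begin{theorem}[{Borovik--Poizat, see \cite[Chapter 6]{BN}}]\label{t:two}
A $2$-subgroup of a group of finite Morley rank is nilpotent-by-finite. In particular, a connected definable $2$-group is nilpotent.
\end{theorem}

\section{The degree of a soluble group}\label{sec:3}
A connected soluble group has a subnormal series of connected subgroups with minimal factors. These \emph{composition factors} are unique up to order and isogeny \cite[Lemma 3.3]{FITW}, where two groups are isogenous if they have isomorphic quotients by finite normal subgroups.

\begin{definition}
The \emph{degree} of a minimal group $X$ is
$$\delta(X)=\begin{cases}
0&\text{if $X$ is divisible and has torsion,}\\
\RM(X)&\text{if $X$ is torsion-free,}\\
\infty&\text{if $X$ has prime exponent.}
\end{cases}$$
For a connected soluble group $G$, let $\Delta(G)$ be the set of degrees of its composition factors, and put $\delta(G)=\min\Delta(G)$, with $\min\emptyset=\infty$.
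\end{definition}

The torsion subgroup of a divisible abelian group is trivial or infinite. Hence isogenous minimal groups have the same degree, and $\Delta(G)$ is well defined. The definition is modelled on Burdges' graded notion of unipotence \cite{burdges}, and Lemma \ref{l:top} below is in the spirit of Fr\'econ's results on homogeneity \cite{frecon}. Composition factors of skew braces were already compared up to isogeny in \cite[Sections 4 and 5]{FITW}.

\begin{lemma}\label{l:basic}
Let $G$ be connected and soluble.
\begin{enumerate}[(i)]
\item If $N\unlhd G$ is connected, then $\Delta(G)=\Delta(N)\cup\Delta(G/N)$. If $N\unlhd G$ is finite, then $\Delta(G)=\Delta(G/N)$.
\item If $H$ is a connected subgroup or a homomorphic image of $G$, then $\Delta(H)\subseteq\Delta(G)$.
\item $\delta(G)=\infty$ if and only if $G$ has finite exponent.
\item If $G$ is abelian and is the sum of connected subgroups $X_i$, then $\Delta(G)=\bigcup_i\Delta(X_i)$.
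\item An irreducible module $W$, over any group, is divisible or of prime exponent, and $\Delta(W)=\{\delta(W)\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (i) and (iii) are immediate. For (ii), intersect a composition series with $H$ and take connected components, or take its image in $H$. Each new factor is trivial or isogenous to the old one. In (iv) finitely many $X_i$ suffice, and $G$ is an image of their direct product. Finally, $W$ is the sum of the translates of any minimal subgroup, which gives (v).
\end{proof}

These properties will be used freely.

\begin{lemma}\label{l:scalar}
Let $G$ be connected and soluble.
\begin{enumerate}[(i)]
\item If $K$ is a field and there is a non-trivial homomorphism $G\to K^\times$, then $\delta(G)\le\delta(G/G')<\delta(K_+)$.
\item If $W$ is an irreducible $G$-module and a connected subgroup $J\le G$ acts non-trivially on it, then $\delta(J)\le\delta(J/J')<\delta(W)$.
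\end{enumerate}
\end{lemma}
\begin{proof}
Let $T\le K^\times$ be the image of $G$; it suffices to show that $\delta(T)<\delta(K_+)$. Since $T$ is infinite, it has infinite exponent, so $\delta(T)<\infty$. This settles positive characteristic. In characteristic $0$ we have $\delta(K_+)=\RM(K)$. If $\delta(T)\ge\RM(K)$, then $T$ has a torsion-free composition factor of rank at least $\RM(K)$. So $T=K^\times$ is minimal and torsion-free, which is absurd. Part (ii) follows from (i) and Theorem \ref{t:lin}.
\end{proof}

The next two lemmas show that the degree is attained at the top of a group.

\begin{lemma}\label{l:top}
Let $G$ be a connected group, and $V$ a non-zero $G$-module with $V=[G,V]$. Then $V$ has a submodule $M$ such that $V/M$ is irreducible and $\delta(V/M)=\delta(V)$. The action of $G$ on $V/M$ is non-trivial.
\end{lemma}
\begin{proof}
The condition $V=[G,V]$ passes to quotients, which gives the last assertion. Put $e=\delta(V)$. If $e=\infty$, any maximal proper submodule will do. So let $e<\infty$, and factor out a submodule $M$ maximal subject to $\delta(V/M)=e$. We have to show that $V$ is now irreducible.

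For every non-zero submodule $U$ we have $\delta(V/U)>e$, whence $\delta(U)=e$. A connected subgroup has the same degree as the submodule it generates. Therefore
\begin{equation}\label{eq:all}
\delta(X)=e\quad\text{for every non-zero connected subgroup $X\le V$.}
\end{equation}
Let $W$ be an irreducible submodule, so $\Delta(W)=\{e\}$. Choose a finite tuple $\bar w\in W^k$ for which $d(\bar w)\le W$ has maximal rank. Then $d(\bar w)=W$. Otherwise $W/d(\bar w)$ would be an infinite group of degree $e<\infty$. By saturation it would have an element of infinite order, and adjoining a preimage to $\bar w$ would raise the rank.

Every $r$ in the group ring $\mathbb Z[G]$ acts as a definable endomorphism of $V$. If $r\bar w=0$, then $rW=\{0\}$, so $rV$ is an image of $V/W$ and has degree greater than $e$. By \eqref{eq:all} we get $rV=\{0\}$. It follows that for every $v\in V$ the definable subgroup $[G,(\bar w,v)]$ of $W^k\times V$ is the graph of a homomorphism from $[G,\bar w]\le W^k$ onto $[G,v]$. Hence $\Delta([G,v])\subseteq\{e\}$. As $V$ is the sum of the groups $[G,v]$, we obtain $\Delta(V)=\{e\}$. But $\delta(V/W)>e$, so $V=W$.
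\end{proof}

\begin{lemma}\label{l:ab}
If $G$ is connected and soluble, then $\delta(G)=\delta(G/G')$. If moreover $G$ has finite exponent, then it is nilpotent.
\end{lemma}
\begin{proof}
We use induction on $\RM(G)$. Let $C$ be the term at which the lower central series $(\gamma_i)$ of $G$ becomes stationary. The factor $\gamma_{i+1}/\gamma_{i+2}$ is generated by the images of the homomorphisms $G/G'\to\gamma_{i+1}/\gamma_{i+2}$ induced by $x\mapsto[y,x]$, for $y\in\gamma_i$. So $\Delta(G/C)=\Delta(G/G')$, and we are done if $C$ is trivial.

Otherwise $V=C/C'$ is non-zero and $V=[G,V]$. By induction $\delta(V)=\delta(C)$. Lemmas \ref{l:top} and \ref{l:scalar} yield $\delta(G/G')<\delta(V)=\delta(C)$. Thus $\delta(G)=\delta(G/G')<\infty$, which proves both assertions.
\end{proof}

An action of a group $T$ on the underlying set of a group $(N,+)$ is \emph{affine} if it has the form $t\cdot x=a_t+\alpha_t(x)$ with $a_t\in N$ and $\alpha_t\in\aut(N)$. Then $\alpha$ is an action of $T$ by automorphisms. The affine action is \emph{free} if all point stabilisers are trivial.

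\begin{lemma}\label{l:free}
If a connected abelian group $T$ has a free affine action on a connected soluble group $N$, then $\Delta(T)\subseteq\Delta(N)$.
\end{lemma}
\begin{proof}
We use induction on $\RM(N)$. If $N$ is trivial, so is $T$. Otherwise choose a connected $\alpha$-invariant subgroup $M$ with $N'\le M<N$ such that $V=N/M$ is irreducible. There is an induced affine action of $T$ on $V$.

If $\alpha$ is trivial on $V$, then $T$ acts on $V$ by translations, through a homomorphism $T\to V$. Let $S$ be the connected component of its kernel, and put $x=0$. If $\alpha$ is non-trivial on $V$, then $V\cong K_+$ and some $\alpha_t$ acts as a scalar different from $1$. So $t$ has a unique fixed point $x+M$ in $V$. Since $T$ is abelian, it fixes this point, and we put $S=T$.

In both cases $\Delta(T/S)\subseteq\Delta(V)$, and $S$ stabilises the coset $x+M$. Hence
$$m\mapsto-x+s\cdot(x+m)=(-x+s\cdot x)+\alpha_s(m)\qquad(s\in S)$$
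is a free affine action of $S$ on $M$. By induction $\Delta(S)\subseteq\Delta(M)$, and the result follows.
\end{proof}

We now return to skew braces.

\begin{corollary}\label{c:roots}
Let $B$ be a connected skew brace of soluble type, let $g\in B$, and form $d(g)$ in $B_\circ$. Then $\delta(d(g)^0)\ge\delta(B_+)$. Consequently, if $K$ is a field with $\delta(K_+)\le\delta(B_+)$, every homomorphism $d(g)\to K^\times$ sends $g$ to a root of unity.
\end{corollary}
\begin{proof}
The action $t\circ x=t+\lambda_t(x)$ of $d(g)^0$ on $B_+$ is free and affine, so Lemma \ref{l:free} gives the inequality. By Lemma \ref{l:scalar}, a homomorphism as stated is trivial on $d(g)^0$ and has finite image.
\end{proof}

\section{Bisoluble skew braces of finite Morley rank}\label{sec:4}
We construct an abelian series from the top down. The following proposition provides one step.

\begin{proposition}\label{p:step}
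Let $B$ be a skew brace of finite Morley rank such that $B^0$ is bisoluble, and let $L$ be a non-zero connected strong left ideal of $B$. Then $B$ has a connected strong left ideal $M$ with $[L,L]\le M<L$.
\end{proposition}
\begin{proof}
Let $H$ be the connected component of $\B$. It is the semidirect product associated with $B^0$, so it is soluble and contains $\LL$. Now $[H,L_+]$ is a connected strong left ideal containing $[L,L]$, and we may assume that it equals $L$. Apply Lemma \ref{l:top} to the $H$-module $L_+/L_+'$. In view of Lemma \ref{l:ab}, we obtain a connected $H$-invariant subgroup $U$ of $L_+$ such that
\begin{equation}\label{eq:U}
L_+/U\text{ is an irreducible $H$-module with non-trivial action, of degree }\delta(L_+).
\end{equation}
By Theorem \ref{t:lin} we have $L_+/U\cong K_+$, and the $\lambda$-action of $L_\circ$ is given by a homomorphism $L_\circ\to K^\times$. By Corollary \ref{c:roots}, applied to the skew brace $L$, its image consists of roots of unity. So the image is finite by saturation, and trivial by connectedness. Thus $L\ast L\subseteq U$. Since also $L_+'\le U$, we have $[L,L]\le U$.

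The finitely many $\B$-conjugates of $U$ all satisfy \eqref{eq:U}, so they all contain the connected group $[L,L]$. We take for $M$ the connected component of their intersection.
\end{proof}

\begin{theorem}\label{t:main}
For a connected skew brace $B$ of finite Morley rank, the following are equivalent:
\begin{enumerate}[(i)]
\item $B$ is bisoluble.
\item $B$ is weakly soluble.
\item $B$ is strongly left soluble.
\end{enumerate}
In this case $B$ has an abelian left chief series.
\end{theorem}
\begin{proof}
We know that (iii)$\Rightarrow$(ii)$\Rightarrow$(i). If $B$ is bisoluble, repeated use of Proposition \ref{p:step} gives an abelian series of connected strong left ideals, which reaches $\{0\}$ because the rank drops at each step. Any refinement of an abelian series is abelian.
\end{proof}

\begin{corollary}
A skew brace $B$ of finite Morley rank is weakly (resp.\ strongly left) soluble if and only if $B^0$ is bisoluble and the finite skew brace $B/B^0$ is weakly (resp.\ strongly left) soluble.
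\end{corollary}
\begin{proof}
Necessity is clear. Conversely, lift a series from $B/B^0$ and continue it by Proposition \ref{p:step}.
\end{proof}

Next we ask when the series can be made to consist of ideals. For left chief length at most $2$ the following is \cite[Proposition 4.6]{FITW}.

\begin{theorem}\label{t:three}
A connected bisoluble skew brace $B$ of finite Morley rank and left chief length at most $3$ is soluble.
\end{theorem}
\begin{proof}
Put $L=[B,B]$, a connected ideal. We may assume that $L$ is not abelian. By Proposition \ref{p:step} we have $L<B$, and there is a connected strong left ideal $A$ with $\{0\}\ne[L,L]\le A<L$. So $B>L>A>\{0\}$ is a left chief series, and $A$ is abelian by Proposition \ref{p:step} again. It suffices to show that $A$ is an ideal. Assume for a contradiction that $A$ is not normal in $B_\circ$.

Note that $Y=L/A$ is an abelian skew brace on which $\LL$ acts trivially. Both $Y$ and $A$ are irreducible $\B$-modules. The group $B/L$ is minimal, since it is an irreducible $\B$-module with trivial action.

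\begin{claim}\label{c:1}
$\delta(Y)\ge\delta(A)$, and $\LL$ acts trivially on $A$.
\end{claim}
\begin{claimproof}
If $\delta(Y)<\delta(A)$, then every homomorphism $A\to Y$ is zero by Lemma \ref{l:basic}. So every $B_\circ$-conjugate of $A$ has trivial image in $L_\circ/A_\circ=Y$, and $A$ is normal in $B_\circ$, a contradiction. Hence $\delta(\LL)=\min\{\delta(Y),\delta(A)\}=\delta(A)$, and Lemma \ref{l:scalar} applies.
\end{claimproof}

Put $Z=L_\circ'$. This is a connected subgroup of $A$ which is normal in $B_\circ$, so $Z<A$.

\begin{claim}\label{c:2}
$Z\ne\{0\}$.
\end{claim}
\begin{claimproof}
Suppose that $L_\circ$ is abelian. Let $D$ be the set of those $x\in L$ for which both $x_1$ and $x_2$ act trivially on $L_+$. It is a normal subgroup of $B_\circ$. As $x_2=x_0x_1$, an element $x\in L$ lies in $D$ if and only if $x\circ\ell=x+\ell=\ell+x$ for all $\ell\in L$. Since $x\circ\ell=\ell\circ x$, this says exactly that $x$ is fixed by $\LL$. As $\LL\unlhd\B$, it follows that $D$ is a strong left ideal. It contains $A$ by Claim \ref{c:1}, and it is proper in $L$ because $L$ is not abelian. So $A=D^0$ is normal in $B_\circ$, a contradiction.
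\end{claimproof}

Thus $A$ is not minimal. Hence $\B$ acts non-trivially on $A$, and $A$ is the additive group of a field of positive characteristic by Theorem \ref{t:lin}. By Claim \ref{c:1}, the group $Y$ has finite exponent too, and $\B/\LL\cong(B/L)^2$ acts non-trivially on $A$. Lemma \ref{l:scalar} gives $\delta(B/L)<\infty$, so $B/L$ is divisible. In particular, all homomorphisms from $B/L$ to $Y$ or to $A$ are zero.

\begin{claim}\label{c:3}
$\B_0$ acts non-trivially both on $Y$ and on $A$.
\end{claim}
\begin{claimproof}
Suppose that $Y$ is central in $B_+/A$. By \eqref{eq:star}, for $a\in A$ the map $x\mapsto a\ast x$ induces a homomorphism $B/L\to Y$. So $A\ast B\subseteq A$, and $A$ is an ideal by Lemma \ref{l:ideal}, a contradiction.

Suppose that $A$ is central in $B_+$. The $\lambda$-action of $L_\circ$ is trivial on $B/L$, on $Y$ and on $A$. Hence $L_\circ$ induces abelian groups of automorphisms of $B_+/A$ and of $L_+$, and $Z$ acts trivially on both. For $z\in Z$ the map $x\mapsto z\ast x$ therefore induces a homomorphism $B/L\to A$, and $Z\ast B=\{0\}$. As the two laws agree on $A$, the group $Z$ is a central subgroup of $B_+$. It is then an ideal by Lemma \ref{l:ideal}, contradicting the irreducibility of $A$.
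\end{claimproof}

A group is not the union of two proper subgroups, so some $t\in\B_0$ acts non-trivially on both $Y$ and $A$. It acts on each of them as a scalar, so $t-1$ is bijective on both. It follows that $C_{\LL_0}(t)=1$ and, conjugating first modulo $\A_0$ and then by an element of $\A_0$, that every element of $\LL_0t$ is $\LL_0$-conjugate to $t$. The coset $\LL_0t$ is invariant under conjugation, as $[\B,\B_0]=\LL_0$. Hence, putting $\Gamma=C_\B(t)$, $S=\Gamma\cap\B_0$ and $C=\Gamma\cap\LL$, we have
$$\B=\LL_0\rtimes\Gamma,\qquad\B_0=\LL_0\rtimes S,\qquad\LL=\LL_0\rtimes C,\qquad[S,C]\le\Gamma\cap\LL_0=1.$$

Now $\LL/\A_0=Y\times C$, and both factors are normal in $\B/\A_0$. For $i=1,2$ and $\ell\in L$, let $\tau_i(\ell)$ be the $Y$-component of $\ell_i$. Then $\tau_i:L_\circ\to Y$ is a homomorphism, and
$$\tau_i(b\circ\ell\circ b^{-1})=b_i\cdot\tau_i(\ell)\quad(b\in B),\qquad\tau_2(\ell)-\tau_1(\ell)=\ell+A.$$
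So $\ker\tau_1$ and $\ker\tau_2$ are normal in $B_\circ$, while $\ker(\tau_2-\tau_1)=A$ is not. In particular, neither $\tau_1$ nor $\tau_2$ is zero.

The elements $\ell_1$ and $\ell_2$ have the same $C$-component $c(\ell)$. Let $\nu(\ell):Y\to A$ be the homomorphism induced by $y\mapsto[c(\ell),y]$. Then $\nu(\ell\circ m)=\nu(\ell)+\nu(m)$. The kernel of $\nu$ is normal in $B_\circ$, because it consists of those $\ell$ for which $\ell_1$ lies in the normal subgroup $\LL_0\,C_C(\LL_0)$ of $\B$. Moreover, $\nu(\ell)$ commutes with the action of $S$, hence with that of $\B_0$. By Claim \ref{c:3} and Remark \ref{r:sub}, each $\nu(\ell)$ is zero or bijective.

Let $\beta:Y\times Y\to A$ be induced by the commutator of $L_+$. The group $C'$ centralises $\LL_0$, so it is normal in $\LL$. The derived group of $\LL/C'=\LL_0\rtimes(C/C')$ lies in the central subgroup $\A_0\cong A$. By bilinearity, the commutator of $\ell_i$ and $m_i$ in this quotient is
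$$\omega_i(\ell,m)=\beta\big(\tau_i(\ell),\tau_i(m)\big)+\nu(\ell)\tau_i(m)-\nu(m)\tau_i(\ell).$$
These elements generate the image of $Z$ under $z\mapsto z_iC'$. As $\RM(Z)<\RM(A)$,
\begin{equation}\label{eq:omega}
\text{the values of $\omega_i$ generate a proper subgroup of $A$, for $i=1,2$.}
\end{equation}

\begin{claim}\label{c:4}
Let $i\in\{1,2\}$. If $\B_i$ acts non-trivially on $Y$, then $\tau_i$ is surjective and $\ker\tau_i=\ker\nu$.
\end{claim}
\begin{claimproof}
The image of $\tau_i$ is non-zero and $\B_i$-invariant, so it is $Y$ by Remark \ref{r:sub}. If $\tau_i(\ell)=0$, then $\omega_i(\ell,m)=\nu(\ell)\tau_i(m)$ for all $m$. By \eqref{eq:omega} the map $\nu(\ell)$ is not surjective, so it is zero. Thus $\ker\tau_i\le\ker\nu$.

If the inclusion is strict, then the $\B_i$-invariant group $\tau_i(\ker\nu)$ equals $Y$, and $\nu=0$. Then $C$ centralises $\LL_0$, so $L_+'=[L,L]\ne\{0\}$. By irreducibility $L_+'=A$. But now the values of $\omega_i$ are those of $\beta$ and generate $A$, contradicting \eqref{eq:omega}.
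\end{claimproof}

By \eqref{eq:triple} and Claim \ref{c:3} we can write $\{1,2\}=\{i,j\}$, where $\B_i$ acts non-trivially on $Y$. Claim \ref{c:4} gives
$$\RM(\ker\nu)=\RM(L)-\RM(Y)=\RM(A).$$
In particular $\nu\ne0$, so some $\nu(\ell)$ is bijective and $\RM(Y)=\RM(A)$. If $\B_j$ also acted non-trivially on $Y$, then $\ker\nu\le\ker(\tau_2-\tau_1)=A$. Equality would hold by rank, and $A$ would be normal in $B_\circ$. So $\B_j$ acts trivially on $Y$.

Consider the multiplicative commutator subgroup $E=[B_\circ,L_\circ]$. We have $\tau_j(E)=\{0\}$ and $\tau_i(E)=[\B_i,Y]=Y$. Choose $m\in L$ with $y=\tau_j(m)\ne0$. The homomorphism
$$E\to A,\qquad\ell\mapsto\omega_j(\ell,m)=\nu(\ell)y$$
has kernel $E\cap\ker\nu=E\cap\ker\tau_i$. Its image therefore has rank $\RM(Y)=\RM(A)$ and is all of $A$. This contradicts \eqref{eq:omega} and finishes the proof.
\end{proof}

The bound $3$ cannot be raised. The regular affine group behind the next example is of the kind used by Fried \cite{fried} and Heged\H{u}s \cite{hegedus} to obtain such groups without translations.

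\begin{example}\label{e:four}
For every $n\ge4$ there is a connected binilpotent skew brace with abelian additive group, of Morley rank and left chief length $n$, which is not soluble.

Let $K$ be a pure algebraically closed field of characteristic different from $2$. Equip $W=K^3$ with the non-degenerate symmetric form $\langle x,y\rangle=x_2y_2-x_1y_3-x_3y_1$. The linear map $\eta:e_1\mapsto e_2\mapsto e_3\mapsto0$ is skew-adjoint, so $u^t=1+t\eta+\frac12t^2\eta^2$ defines an action of $K_+$ on $W$ by isometries. On the vector space $B=W\times K$ put $\chi(w,s)=s-\frac12\langle w,w\rangle$ and
$$(w,s)\circ(w',s')=\big(w+u^tw',\ s+s'+\langle w,u^tw'\rangle\big),\qquad\text{where }t=\chi(w,s).$$
Since $u^t$ is an isometry, $\chi(a\circ b)=\chi(a)+\chi(b)$. So $(w,s)\mapsto(w,\chi(w,s))$ is an isomorphism from $(B,\circ)$ onto the nilpotent group $W\rtimes_uK_+$. Each $\lambda_a$ is linear, so $B$ is a skew brace. It has left chief length $4$, since the subspaces $\eta^kW\times K$ for $0\le k\le3$ are $\lambda$-invariant. Moreover,
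$$\big(w,\tfrac12\langle w,w\rangle\big)\ast(w',s')=\big(0,\langle w,w'\rangle\big),\qquad(0,s)\ast(w',s')=\big((u^s-1)w',0\big).$$
Let $I$ be a non-zero ideal, definable or not. By the first formula $I$ contains some $(0,s)$ with $s\ne0$. By the second it contains $\eta W\times\{0\}$, and so $(e_2,0)\in I$. But $(0,s)\ast(e_2,0)=(se_3,0)\ne0$. Thus $B$ has no non-zero abelian ideal and is not soluble. For $n>4$, take the direct product of $B$ with the abelian skew brace $K^{n-4}$.
\end{example}

\section{Skew braces of soluble type}\label{sec:5}
We now drop the assumption that $B_\circ$ is soluble. Lemma \ref{l:top} and Corollary \ref{c:roots} remain available, and give the following.

\begin{proposition}\label{p:perfect}
Let $P$ be a connected skew brace of finite Morley rank and of soluble type with $P=[P,P]$. Then $P_+$ and $P_\circ$ have finite exponent.
\end{proposition}
\begin{proof}
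Suppose that $\delta(P_+)<\infty$. Under the $\lambda$-action, $V=P_+/P_+'$ satisfies $V=[P_\circ,V]$. By Lemmas \ref{l:top} and \ref{l:ab} it has an irreducible quotient $W$ with non-trivial action and $\delta(W)=\delta(P_+)$. Then $W$ is divisible, so it has only finitely many elements of each finite order, and these are fixed by the connected group $P_\circ$. As $C_W(P_\circ)$ is finite, the torsion subgroup of $W$ is finite, whence trivial. By Theorem \ref{t:LW} we have $W\cong K^n$ for a field $K$ of characteristic $0$, and $P_\circ$ acts linearly. Note that $\delta(K_+)=\delta(W)=\delta(P_+)$.

If $g\in P_\circ$ stabilises a line of $W$, then so does $d(g)$, and $d(g)$ acts on that line through a homomorphism to $K^\times$. By Corollary \ref{c:roots}, all eigenvalues of elements of $P_\circ$ are roots of unity. They form a definable set, which is finite by saturation. So the characteristic polynomial takes finitely many values on the Zariski closure of the image of $P_\circ$ in $\operatorname{GL}_n(K)$. This closure is a connected algebraic group, so the characteristic polynomial is constant and $P_\circ$ acts unipotently. By Kolchin's theorem $C_W(P_\circ)$ contains a line, a contradiction.

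Thus $\delta(P_+)=\infty$ and $P_+$ has finite exponent. By Corollary \ref{c:roots}, $d(g)^0$ has finite exponent for every $g\in P_\circ$. So $P_\circ$ is periodic, and of finite exponent by saturation.
\end{proof}

For large primes we adapt the leading coefficient argument familiar from the study of unipotent groups over division rings; compare Mochizuki \cite{mochizuki}.

\begin{lemma}\label{l:large}
Let $G$ be a $p$-group and $W$ an irreducible $G$-module of exponent $p$ and Morley rank $n$. If $p>n(n-1)$, then $G$ acts trivially.
\end{lemma}
\begin{proof}
We compute in the $\mathbb F_p$-algebra of definable endomorphisms of $W$. For $g\in G$ the endomorphism $g-1$ is nilpotent. The images of its powers are connected and decrease strictly until they vanish, so $(g-1)^n=0$.

Suppose that $g$ acts non-trivially, and let $a=(g-1)^m$ be the last non-zero power, so $1\le m<n$. Then $g^t=\sum_{i\le m}\binom ti(g-1)^i$ is a polynomial in $t\in\mathbb F_p$ with leading coefficient $a/m!$. For $h_1,\dots,h_k\in G$, the polynomial
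$$(g^{t_1}h_1\cdots g^{t_k}h_k-1)^n$$
vanishes on $\mathbb F_p^k$ and has degree at most $mn<p$ in each variable. So all its coefficients vanish, and that of $(t_1\cdots t_k)^{mn}$ gives $(ah_1\cdots ah_k)^n=0$. Hence the semigroup $\Sigma$ generated by $aG$ consists of nilpotent elements.

Choose a non-zero $s\in\Sigma$ with $\RM(sW)$ minimal. By irreducibility $W=\sum_{h\in G}hsW$, so $shs\ne0$ for some $h\in G$. Minimality and connectedness give $sh(sW)=sW$. Then $sh\in\Sigma$ is not nilpotent, a contradiction.
\end{proof}

\begin{theorem}\label{t:type}
Let $B$ be a connected skew brace of finite Morley rank and of soluble type. Then exactly one of the following holds:
\begin{enumerate}[(i)]
\item $B$ is strongly left soluble; in particular, $B_\circ$ is soluble.
\item $B$ has a connected definable sub-brace $Q$ such that $Q_+$ and $Q_\circ$ are $p$-groups of finite exponent and $Q_\circ$ is insoluble, for a prime $p$ with $2<p<\RM(Q)^2$.
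\end{enumerate}
\end{theorem}
\begin{proof}
The two cases exclude each other. Suppose that (i) fails. The series of connected sub-braces given by $B^{(0)}=B$ and $B^{(k+1)}=[B^{(k)},B^{(k)}]$ becomes stationary at some $P=[P,P]$, and $P\ne\{0\}$ by Theorem \ref{t:main}. By the same theorem $P_\circ$ is insoluble. Both groups of $P$ have finite exponent by Proposition \ref{p:perfect}, and $P_+$ is nilpotent by Lemma \ref{l:ab}. So $P_+$ is the direct sum of finitely many Sylow subgroups $P_p$, which are connected strong left ideals of $P$.

Each $(P_p)_\circ$ is a $p$-group. Indeed, suppose that $g\in P_p$ has prime multiplicative order $q\ne p$. The elements $g_1$ and $g_2$ lie in the locally finite group $(P_p)_+\rtimes\langle g\rangle$. So $\langle g_1\rangle$ and $\langle g_2\rangle$ are Sylow $q$-subgroups of the finite group $\langle g_1,g_2\rangle$. They are then conjugate, contrary to Remark \ref{r:conj}.

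Suppose that all the $(P_p)_\circ$ are soluble. For $q\ne p$ the group $(P_q)_+\rtimes_\lambda(P_p)_\circ$ is then nilpotent by Lemma \ref{l:ab}, so $P_p\ast P_q=\{0\}$. Hence $a\circ b=a+b=b+a=b\circ a$ for $a\in P_p$ and $b\in P_q$. So $P_\circ$ is a product of commuting soluble groups, a contradiction. We may therefore choose $Q=P_p$ with $Q_\circ$ insoluble. Theorem \ref{t:two} gives $p\ne2$.

Finally, suppose that $p\ge\RM(Q)^2$. Refine the lower central series of $Q_+$ to a series whose factors are irreducible $Q_\circ$-modules. By Lemma \ref{l:large}, $Q_\circ$ acts trivially on each of them, so its image in $\aut(Q_+)$ is nilpotent. The two laws agree on the kernel, which therefore embeds into $Q_+$ and is nilpotent as well. So $Q_\circ$ is soluble, a contradiction.
\end{proof}

\begin{corollary}\label{c:byott}
Let $B$ be a connected skew brace of finite Morley rank. Assume one of the following:
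\begin{enumerate}[(i)]
\item $B_+$ has no infinite $p$-subgroup of finite exponent for $2<p<\RM(B)^2$.
\item Every infinite simple definable section of $B_\circ$ is an algebraic group over an algebraically closed field.
\end{enumerate}
Then $B$ is strongly left soluble if and only if $B_+$ is soluble.
\end{corollary}
\begin{proof}
Either assumption excludes the second case of Theorem \ref{t:type}. For (ii), note that $Q_\circ$ would have an infinite simple definable section of finite exponent, whereas a simple algebraic group contains a non-trivial torus.
\end{proof}

Condition (ii) holds whenever $B$ is definable in a pure algebraically closed field, of any characteristic, since definable groups are then algebraic \cite[Chapter 4]{poizat}. The Cherlin--Zilber conjecture asserts that it always holds.

\section{Binilpotent skew braces}\label{sec:6}
In this section we no longer assume finite Morley rank. A theory has the \emph{strict order property} if some uniformly definable family of sets contains arbitrarily long finite chains under inclusion. Stable theories do not have it, and neither do simple theories. The resulting bound on chains also holds in definable quotients, by taking preimages.

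We prove a statement about triple factorisations whose finite case is due to Kegel \cite{kegel}. The chain argument in the first lemma extends the one showing that the Jacobson radical of a stable ring is nilpotent \cite{BR}.

\begin{lemma}\label{l:chain}
Let $H$ be a group definable in a theory without the strict order property. Suppose that $H=VG_1=VG_2=G_2G_1$, where $V$ is a definable abelian normal subgroup and $G_1,G_2$ are nilpotent subgroups. Let $Z/V$ be the centre of $H/V$. Then $Z$ acts nilpotently on $V$.
\end{lemma}
\begin{proof}
Write $V$ additively, and for $z\in Z$ let $\theta_z$ be the endomorphism $v\mapsto z\cdot v-v$. It depends only on $zV$ and commutes with the action of $H$. Let $c$ bound the nilpotency classes of $G_1$ and $G_2$, and let $\rho$ be a product of at least $c$ such endomorphisms. Since every coset of $V$ meets both $G_1$ and $G_2$, the map $\rho$ annihilates $V\cap G_1$ and $V\cap G_2$.

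Given $z\in Z$, choose $z_1\in G_1\cap zV$ and $f\in V$ with $z_2=fz_1\in G_2$. If $g\in G_1$ and $v\in V$ satisfy $vg\in G_2$, then $[z_1,g]\in V\cap G_1$ and $[z_2,vg]\in V\cap G_2$. Expanding the second commutator gives
$$[z_2,vg]=f+z\cdot v-g\cdot f+[z_1,g]-v.$$
Applying $\rho$ and putting $w=\rho f$, we get $\rho\theta_zv=g\cdot w-w$. By the factorisations, every $v\in V$ and every $g\in G_1$ occurs in such a pair. Hence
$$\rho\theta_zV=S(w),\qquad\text{where }S(w)=\{h\cdot w-w:h\in H\}.$$
If $\rho\theta_zV=\rho V$, then $-w\in S(w)$. So $h\cdot w=0$ for some $h$, whence $w=0$ and $\rho V=\{0\}$.

Now let $\theta_1,\dots,\theta_m$ be endomorphisms of the form $\theta_z$ with non-zero product. We have shown that the groups $\theta_1\cdots\theta_jV$ for $c<j\le m$ form a strictly decreasing chain in the uniformly definable family $(S(w):w\in V)$. So $m$ is bounded.
\end{proof}

\begin{proposition}\label{p:triple}
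Let $H$ be a group definable in a theory without the strict order property. If $H=NG_1=NG_2=G_2G_1$ for nilpotent subgroups $N,G_1,G_2$, with $N$ definable and normal, then $H$ is nilpotent.
\end{proposition}
\begin{proof}
Let $Z/N$ be the centre of the nilpotent group $H/N$. It suffices to show that $Z$ is nilpotent, for we may then replace $N$ by $Z$ and use induction on the class of $H/N$.

We show this by induction on the class $k$ of $N$, the case $N=1$ being clear. Put $V=N/Z_{k-1}(N)$. By Lemma \ref{l:chain}, applied to $H/Z_{k-1}(N)$, the group $Z$ acts nilpotently on $V$, and hence on the tensor power $V^{\otimes k}$. The $k$-fold commutator induces a $Z$-equivariant surjection $V^{\otimes k}\to\gamma_k(N)$. So $\gamma_k(N)\le M:=N\cap Z_m(Z)$ for some $m$. Now $M$ is definable and normal in $H$, and $N/M$ has class less than $k$. By induction $Z/M$ is nilpotent, and therefore so is $Z$.
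\end{proof}

\begin{theorem}\label{t:nil}
Let $B$ be a skew brace definable in a theory without the strict order property. Then $B$ is binilpotent if and only if it is left nilpotent of nilpotent type.
\end{theorem}
\begin{proof}
By \cite[Theorem 5.13]{FITW1}, $B$ is left nilpotent of nilpotent type if and only if $\B$ is nilpotent. By \eqref{eq:triple} and Proposition \ref{p:triple}, this holds if and only if $B_+$ and $B_\circ$ are nilpotent.
\end{proof}

\section{Conclusion and future work}\label{sec:7}
Neither Theorem \ref{t:main} nor Theorem \ref{t:nil} extends to all theories without the independence property. The radical ring $p\mathbb Z_p$, with $a\circ b=a+b+ab$, is a skew brace definable in $\mathbb Q_p$. Both its groups are abelian, yet it is not left nilpotent. For solubility, repeat Example \ref{e:four} over $\mathbb R$ with $W=\mathbb R^2$, $\langle x,y\rangle=x_1y_2+x_2y_1$ and $u^t=\operatorname{diag}(e^t,e^{-t})$; this affine group goes back to Auslander \cite{auslander}. Now $u^s-1$ is invertible for $s\ne0$, so the two formulas for $\ast$ show that the resulting non-abelian skew brace is simple. It is connected, bisoluble, and definable in the o-minimal real exponential field.

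The one case we leave open is the second alternative of Theorem \ref{t:type}. By that theorem, solubility of $B_+$ implies solubility of $B_\circ$ for all connected skew braces of finite Morley rank if and only if the following question has a positive answer.

\begin{question}
Let $p$ be an odd prime, and $Q$ a connected skew brace of finite Morley rank whose additive group is a nilpotent $p$-group of finite exponent. Is $Q_\circ$ soluble?
\end{question}

A positive answer would follow from Lemma \ref{l:large} without the restriction on $p$.

\end{document}
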